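# A short proof of the Fornæss–Pal theorem on increasing unions with a uniform squeezing constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornæss and Pal described the increasing unions of bounded domains with a common squeezing constant in terms of the corank of the Kobayashi metric. They gave separate arguments for full, zero and intermediate corank. We deduce the whole theorem from one lemma, proved by applying the inverse function theorem to one explicit sequence of maps. The same lemma shows that their local bundle structure is global.

## 1. The theorem

Write $B_\rho$ for the ball of radius $\rho$ about $0$ in $\mathbb C^d$, and $\mathbb B^m$ for the unit ball of $\mathbb C^m$, with $\mathbb B^0=\{0\}$. Submanifolds are complex and locally closed.

Let $0<r\le1$. Call a $d$-dimensional complex manifold $N$ **$r$-squeezed** if for every $p\in N$ there is an injective holomorphic map $f:N\to B_1$ with $f(p)=0$ and $f(N)\supset B_r$. In terms of the squeezing function $S_N$ of [DGZ1],
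$$S_N>r\ \Longrightarrow\ N\text{ is $r$-squeezed}\ \Longrightarrow\ S_N\ge r .$$

Throughout, $M$ is a connected complex manifold of dimension $d$, and is the union of open subsets $M_1\subset M_2\subset\cdots$. Let $K_M$ be its infinitesimal Kobayashi metric, and put
$$\mathcal K_p=\{\xi\in T_pM: K_M(p;\xi)=0\}.$$

**Definition** ([FP]). Let $\psi:M\to Y$ be holomorphic, and let $Z\subset Y$ be a $k$-dimensional submanifold. We call $\psi$ a *weak vector bundle of rank $d-k$ over $Z$* if every point of $Z$ has a neighbourhood $Z_0\subset Z$ and a sequence of injective holomorphic maps $\lambda_n:Z_0\times\mathbb B^{d-k}\to M_n$ such that

- **(a)** $\psi(\lambda_n(q,w))=q$ for all $(q,w)$;
- **(b)** the images of the $\lambda_n$ increase, and their union is $\psi^{-1}(Z_0)$.

We say that $M$ has a *local weak vector bundle structure of rank $d-k$* if for each $p\in M$ there is such a map $\psi$, over some $Z$, with $Y=B_1$ and $\psi(p)=0$.

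The definition in [FP] also lists the fibrewise form of (b). That follows from (a) and (b) by intersecting with $\psi^{-1}(q)$.

**Theorem 1** (Fornæss–Pal). *Suppose that every $M_n$ is $r$-squeezed. Then each $\mathcal K_p$ is a vector space, and its dimension $d-k$, called the corank, does not depend on $p$. Moreover:*

**(I)** *If $k=0$, then for every bounded domain $\Omega\subset\mathbb C^d$, and in particular for the ball, $M$ is an increasing union of relatively compact domains biholomorphic to $\Omega$.*

**(II)** *If $k=d$, then $M$ is $r$-squeezed. In particular, $M$ embeds in $B_1$ and $S_M\ge r$.*

**(III)** *If $0<k<d$, then $M$ has a local weak vector bundle structure of rank $d-k$.*

This contains the main theorem of [FP], which also assumes $M_n\Subset M_{n+1}$. Two points of wording need comment.

- In (II), the inequality $S_M\ge r$ is the sense in which [FP] proves that $r$ is a squeezing constant of $M$.
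- Part (I) of [FP] includes statements about exchanging one model domain for another. These are to be read under the hypothesis $k=0$ of that part, and then they follow from (I) above. Without that hypothesis they fail: for $d\ge2$ the ball is not an increasing union of polydiscs [FSt].

### Previous work

After work of Fornæss and Stout [FSt], Fornæss and Sibony [FS] treated unions of copies of a fixed hyperbolic manifold $\Omega$ with $\Omega/\mathrm{Aut}(\Omega)$ compact. Behrens [Be] treated a fixed strictly pseudoconvex domain. Balakumar, Borah, Mahajan and Verma [BBMV] treated further classes of domains by scaling. Altavilla, Arosio and Guerini [AAG] used a related construction in iteration theory, when the squeezing function tends to $1$ along an orbit.

The only proof of Theorem 1 that I know is the one in [FP], which adapts the method of [FS]. It has three parts.

- For $k=0$, it uses a higher-order Schwarz lemma and uniform estimates for Kobayashi distances.
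- For $k=d$, it uses Hurwitz's theorem, Rouché's theorem in several variables, and the stability theorem for squeezing functions from [DGZ2].
- For $0<k<d$, it studies the fixed-point variety of a limit map, using generic ranks, irreducible components and a smoothness lemma from [FS]. It then proves a constant-rank lemma. Finally it builds the $\lambda_n$ from defining functions of that variety and a transversality argument.

### What is new

We keep the limit maps $\psi$ and $\alpha$ of [FS, FP], and their idea of obtaining $\lambda_n$ by inverting a perturbed coordinate system. The new step is to construct the $\lambda_n$ *first*, from the explicit formula (3) below, before anything is known about the base or the rank.

Formula (3) is Cartan's formula for linearizing a holomorphic retraction [Ca]. We apply it to maps $\alpha_n$ that need not be retractions. It gives the base manifold, the bundle charts and the constancy of the corank together, for all $0\le k\le d$.

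As a result, the proof needs no analytic sets, generic ranks, Kobayashi distances, or theorems on retracts or squeezing functions. It uses no result from the papers cited above. Section 3 shows that the bundle structure is global, which is not asserted in [FP] in this generality.

## 2. Proof of Theorem 1

We use Montel's and Hurwitz's theorems, the Schwarz lemma, and the inverse function theorem in its usual quantitative form:

> **(IFT)** If $g:B_\varepsilon\to\mathbb C^d$ is holomorphic and $\|g'-I\|\le\frac12$, then $|z-z'|\le2|g(z)-g(z')|$, and $g$ is biholomorphic onto an open set containing $g(0)+B_{\varepsilon/2}$.

It has the following consequence, obtained by choosing coordinates with $a=0$ and $g'(0)=I$.

> **(∗)** If holomorphic maps $g_n$ converge to $g$ uniformly on a neighbourhood $N$ of $a$, and $g'(a)$ is invertible, then $g(a)\in g_n(N)$ for all large $n$.

### The limit maps

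Fix $p\in M$. For large $n$, choose an injective holomorphic map $\psi_n:M_n\to B_1$ with $\psi_n(p)=0$ and $\psi_n(M_n)\supset B_r$. Let $\phi_n:B_r\to M_n$ be its inverse on $B_r$. By Montel's theorem we may pass to a subsequence along which
$$\psi_n\to\psi\ \text{ on }M,\qquad \alpha_n:=\psi\circ\phi_n\to\alpha\ \text{ on }B_r,$$
locally uniformly. We have $\psi(p)=0$ and $\alpha_n(0)=0$, and $\psi(M)\subset B_1$ by the maximum principle.

Put $W=\psi^{-1}(B_r)$, an open neighbourhood of $p$. Whenever $\psi_n(x)\in B_r$, we have $\alpha_n(\psi_n(x))=\psi(x)$. In the limit,
$$\alpha\circ\psi=\psi\quad\text{on }W. \tag{1}$$

For $x\in W$, $\xi\in T_xM$ and large $n$,
$$|\psi'(x)\xi|\ \le\ K_M(x;\xi)\ \le\ \frac{|\psi_n'(x)\xi|}{r-|\psi_n(x)|}.$$
The first inequality is Cauchy's estimate for $\psi$ composed with a disc through $x$. The second comes from the disc $t\mapsto\phi_n\big(\psi_n(x)+t\,\psi_n'(x)\xi\big)$. Letting $n\to\infty$ gives
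$$\mathcal K_x=\ker\psi'(x)\quad\text{for }x\in W. \tag{2}$$

### The lemma

**Lemma.** *Let $k=\operatorname{rank}\psi'(p)$. There is a connected $k$-dimensional submanifold $Z$ with $0\in Z\subset B_r$ and, along a subsequence, there are biholomorphisms $\lambda_n$ of $Z\times\mathbb B^{d-k}$ onto open subsets of $M_n$, such that $\lambda_n(0,0)=p$ and* (a), (b) *hold with $Z_0=Z$.*

*Proof.* Let $E$ be the image of $\psi'(p)$, and let $P=\alpha'(0)$. Each $\alpha_n'(0)=\psi'(p)\phi_n'(0)$ takes values in $E$, so $P$ does too. Differentiating (1) at $p$ shows that $P$ is the identity on $E$. Thus $P$ is a projection onto $E$. Put $Q=I-P$ and $F=\ker P$, so that $\mathbb C^d=E\oplus F$.

On $B_r$ define
$$h_n(z)=P\alpha_n(z)+Q\big(z-\alpha_n(z)\big),\qquad h=\lim h_n. \tag{3}$$
Substituting $z=\psi_n(x)$ in $h_n$, and $z=\psi(x)$ in $h$, gives
$$h_n(\psi_n(x))=P\psi(x)+Q\big(\psi_n(x)-\psi(x)\big)\quad\text{if }\psi_n(x)\in B_r, \tag{4}$$
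$$h(\psi(x))=P\psi(x)\quad\text{if }\psi(x)\in B_r. \tag{5}$$

The maps $h_n$ and $h$ fix $0$, and $h'(0)=P^2+Q^2=I$. So there is $\varepsilon\in(0,r)$ such that (IFT) applies on $B_\varepsilon$ to $h$ and to $h_n$ for all large $n$. Their inverses are defined on $B_{\varepsilon/2}$ and at most double the norm. Let $U\subset E$ and $V\subset F$ be the open balls of radius $r\varepsilon/4$ about $0$, and set
$$Z=h^{-1}(U)\subset B_{\varepsilon/2},\qquad \lambda_n(u,v)=\phi_n\big(h_n^{-1}(u+v)\big)\quad(u\in U,\ v\in V).$$
Then $Z$ is a connected $k$-dimensional submanifold through $0$. The map $\lambda_n$ is a biholomorphism of $U\times V$ onto an open set $\Lambda_n\subset M_n$, and $\lambda_n(0,0)=p$. We identify $U$ with $Z$ by $h^{-1}$, and $V$ with $\mathbb B^{d-k}$ by a linear map.

*Proof of (a).* Let $x=\lambda_n(u,v)$. Then $\psi_n(x)=h_n^{-1}(u+v)$ has norm less than $r\varepsilon$. The Schwarz lemma for $\alpha_n:B_r\to B_1$ gives
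$$|\psi(x)|=|\alpha_n(\psi_n(x))|\le|\psi_n(x)|/r<\varepsilon .$$
Comparing $E$-components in (4) gives $P\psi(x)=u$. By (5), $\psi(x)=h^{-1}(u)$, which is (a).

*Proof of (b).* Let $C\subset\psi^{-1}(Z)$ be relatively compact in $M$. For $x\in C$, (5) shows that $u:=P\psi(x)$ lies in $U$. Now $\psi_n\to\psi$ uniformly on $C$, and $\psi(C)\subset B_{\varepsilon/2}$. Hence, for all large $n$ and all $x\in C$,
$$\psi_n(x)\in B_\varepsilon\qquad\text{and}\qquad v:=Q\big(\psi_n(x)-\psi(x)\big)\in V.$$
Then (4) says that $x=\lambda_n(u,v)$. So $C\subset\Lambda_n$ for all large $n$.

We may take $C$ to be any point of $\psi^{-1}(Z)$. We may also take $C=\Lambda_m$, which lies in $\psi^{-1}(Z)$ by (a) and in the compact set $\phi_m(\overline{B_\varepsilon})$. Therefore a subsequence of the $\Lambda_n$ increases, with union $\psi^{-1}(Z)$. ∎

### Deduction of the theorem

**Constant corank.** By (2), $\mathcal K_p$ is a vector space. By (a), $\psi$ has rank $k$ at every point of the neighbourhood $\Lambda_n\subset W$ of $p$. So $\dim\mathcal K_x=d-k$ on $\Lambda_n$, again by (2). Since $p$ was arbitrary, the corank is locally constant, and hence constant.

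**(I)** If $k=0$, then $\psi$ vanishes on $\Lambda_n$, hence on $M$. After a translation and a dilation, we may assume $0\in\Omega\Subset B_r$. The domains $\phi_n(\Omega)$ are relatively compact copies of $\Omega$. Since $\psi_n\to0$, every compact subset of $M$ lies in $\phi_n(\Omega)$ for all large $n$. A subsequence of these domains is the required exhaustion.

**(II)** Let $k=d$. The Jacobians of the $\psi_n$ have no zeros, and $\psi'(p)$ is invertible. By Hurwitz's theorem, $\psi'$ is invertible everywhere.

Suppose $\psi(x)=\psi(y)=q$ with $x\ne y$. By (∗), for large $n$ the injective map $\psi_n$ takes the value $q$ in each of two disjoint neighbourhoods of $x$ and $y$. This is impossible, so $\psi$ is injective.

By (1), $\alpha$ is the identity on the nonempty open set $\psi(W)$, hence on $B_r$. By (∗), each $q\in B_r$ lies in $\alpha_n(B_r)\subset\psi(M)$ for large $n$. Thus $B_r\subset\psi(M)\subset B_1$ and $\psi(p)=0$. Since $p$ was arbitrary, $M$ is $r$-squeezed.

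**(III)** This is the Lemma. ∎

**Remark on the indices.** As in the proof in [FP], the $\lambda_n$ were obtained along a subsequence $n_1<n_2<\cdots$. The missing indices can be filled in as follows.

Put $\lambda_n=\lambda_{n_j}$ for $n_j\le n<n_{j+1}$. If $p\in M_m$ with $m<n_1$, shrink $Z$ and choose $t\in(0,1)$ so that $\lambda_{n_1}(Z\times t\mathbb B^{d-k})\subset M_m$. Then put $\lambda_n(q,w)=\lambda_{n_1}(q,tw)$ for $m\le n<n_1$. This covers every $n$ with $p\in M_n$.

To have every $n\ge1$ even when $p\notin M_1$, use the data constructed at a point of $M_1$, and compose $\psi$ with an automorphism of $B_1$ sending $\psi(p)$ to $0$. This is allowed because the definition does not require $0\in Z$.

## 3. Complements

Nothing in this section is needed for Theorem 1. We keep its hypotheses and the notation of Section 2.

### A larger base

The whole set $\psi(M)\cap B_r$ is a $k$-dimensional submanifold, and $\psi$ is a weak vector bundle over it. Here and in Theorem 2, $n$ runs through a subsequence that may depend on the point of the base.

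Indeed, (a) and (5) give
$$Z=\{q\in\psi(M)\cap B_\varepsilon: Pq\in U\},$$
so $Z$ is a neighbourhood of $0$ in $\psi(M)$. For any other $x_0\in W$, run the same construction with the maps $\frac12(\psi_n-\psi_n(x_0))$, the base point $x_0$, and $\frac14(r-|\psi(x_0)|)$ in place of $r$. This gives the assertion near $\psi(x_0)$.

### The bundle structure is global

**Theorem 2.** *Write $x\sim y$ if $f(x)=f(y)$ for every bounded holomorphic function $f$ on $M$. Then $X=M/{\sim}$ is a complex manifold of dimension $k$, and the quotient map $\pi:M\to X$ is a weak vector bundle of rank $d-k$ over all of $X$.*

*Proof.* Fix $p$. If $x\sim y$, then $\psi(x)=\psi(y)$, since $\psi$ is bounded. Conversely, suppose $\psi(x)=\psi(y)\in B_r$, and let $f$ be bounded and holomorphic on $M$. The functions $f\circ\phi_n$ are uniformly bounded, hence equicontinuous at $\psi(x)$. So
$$f(x)-f(y)=(f\circ\phi_n)(\psi_n(x))-(f\circ\phi_n)(\psi_n(y))\longrightarrow0,$$
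and $x\sim y$. Thus the open set $O=\psi^{-1}(Z)=\bigcup\Lambda_n$ is a union of equivalence classes, and these classes are the fibres of $\psi$ over $Z$.

Give $X$ the quotient topology. It is Hausdorff, because the bounded holomorphic functions descend to continuous functions that separate its points. The set $\pi(O)$ is open, and $\psi$ induces a homeomorphism $\pi(O)\to Z$ with inverse $q\mapsto\pi(\lambda_n(q,0))$.

Take these homeomorphisms as charts. Countably many of them cover $X$. If $\tilde\psi$ belongs to another base point, the transition map is $q\mapsto\tilde\psi(\lambda_n(q,0))$, which is holomorphic. In the chart belonging to $p$, the map $\pi$ is $\psi|_O$, so the Lemma gives (a) and (b). ∎

### Bergman spaces

Fornæss and Pal deduce from their theorem that, when $M\subset\mathbb C^d$, the Bergman space of $M$ has dimension $0$ or $\infty$. This too has a short proof.

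If $k=d$, then $\psi$ is a biholomorphism onto a bounded domain. The functions $(g\circ\psi)\det\psi'$, with $g$ a polynomial, form an infinite-dimensional space of square-integrable holomorphic functions.

If $k<d$, then $|\det\phi_n'(0)|=|\det\psi_n'(p)|^{-1}\to\infty$. For a square-integrable holomorphic function $f$, the sub-mean value inequality gives
$$\operatorname{vol}(B_r)\,|f(p)|^2\,|\det\phi_n'(0)|^2\le\int_{B_r}|f\circ\phi_n|^2\,|\det\phi_n'|^2\le\int_M|f|^2 .$$
Hence $f(p)=0$. Since $p$ is arbitrary, the Bergman space is zero. In particular, $M$ has infinite volume.
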